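\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,cite}
\usepackage[hidelinks]{hyperref}
\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,numberwithin=section]{lemma}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\shadow}[2]{\lambda_{d-1}(#1 \,|\, #2^{\perp})}
\newcommand{\CLEQ}{\lesssim_d}
\newcommand{\CGEQ}{\gtrsim_d}
\newcommand{\CEQ}{\asymp_d}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Covering Duality in Hilbert Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G \subset \interior(K)$ be convex bodies in $\RE^d$ with the origin interior to $G$, and let $0<\alpha\leq 1$. Arya and Mount showed that covering $G$ by radius-$\alpha$ balls in the Hilbert geometry of $K$ takes as many balls as covering $K^\circ$ in the Hilbert geometry of $G^\circ$, up to a factor $c^d$ with $c$ absolute. They showed the same for the two boundaries. We give a short, self-contained proof of both statements.

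The original proof for boundaries uses relative isoperimetric inequalities derived from Klartag's bound on the Cheeger constant, the Borsuk--Ulam theorem, and Crofton formulas. We replace all of these by comparisons of shadows, carried out in the Thompson metric. Apart from calculus and basic convexity, we need only the Blaschke--Santal\'o, Bourgain--Milman, and Rogers--Shephard inequalities. We also show that the boundary duality for translates of centered bodies is a corollary of the Hilbert theorem.
\end{abstract}

\section{Introduction} \label{s:intro}

The number of small pieces needed to cover a convex body is a standard measure of its complexity, both in asymptotic geometry and in geometric approximation. A recurring question is how this number behaves under polarity. For centrally symmetric bodies $C$ and $D$ in $\RE^d$, K\"onig and Milman~\cite{KoM87} proved that covering $C$ by translates of $D$ and covering $D^\circ$ by translates of $C^\circ$ require the same number of pieces, up to a factor $c^d$. Milman and Pajor~\cite{MiP00} extended this to \emph{centered} bodies, those with centroid at the origin $O$. Artstein, Milman, and Szarek~\cite{AMS04} obtained a dimension-free duality for the logarithms of these numbers when one body is an ellipsoid.

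Arya and Mount~\cite{ArM26a} recently carried the K\"onig--Milman theorem over to Hilbert geometry. (See Section~\ref{s:prelim} for definitions.) For a convex body $K$ and a compact set $U\subset\interior(K)$, write $N^H_K(U,\alpha)$ for the least number of radius-$\alpha$ balls of the Hilbert metric of $K$ whose union contains $U$. For a convex body $G\subset\interior(K)$, put $S^H_K(G,\alpha) := N^H_K(\bd G,\alpha)$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{restatable}[Arya and Mount]{theorem}{thmMain} \label{thm:main}
Let $G$ and $K$ be convex bodies in $\RE^d$ such that $O\in\interior(G)$ and $G\subset\interior(K)$, and let $0<\alpha\leq 1$. Then, for an absolute constant $c\geq 1$,
\begin{align*}
 (i)&\quad c^{-d}\,N^H_{G^\circ}(K^\circ,\alpha) ~\leq~ N^H_K(G,\alpha) ~\leq~ c^{d}\,N^H_{G^\circ}(K^\circ,\alpha),\\
 (ii)&\quad c^{-d}\,S^H_{G^\circ}(K^\circ,\alpha) ~\leq~ S^H_K(G,\alpha) ~\leq~ c^{d}\,S^H_{G^\circ}(K^\circ,\alpha).
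\end{align*}
\end{restatable}

The proof in~\cite{ArM26a} is the only earlier one that we know of. A later paper by the same authors~\cite{ArM26b} gives dimension-free bounds for a different quantity, the convexified packing number.

Arya and Mount also proved a boundary duality for translates, by a separate argument. We deduce it from Theorem~\ref{thm:main}. Write $N^M_D(U,\alpha)$ for the least number of translates of $\alpha D$ whose union contains $U$, and put $S^M_D(C,\alpha):=N^M_D(\bd C,\alpha)$.

\begin{restatable}[Arya and Mount]{theorem}{thmTrans} \label{thm:trans}
Let $C$ and $D$ be centered convex bodies in $\RE^d$, and let $\alpha>0$. Then, for an absolute constant $c\geq 1$,
\[
 c^{-d}\,S^M_{C^\circ}(D^\circ,\alpha) ~\leq~ S^M_D(C,\alpha) ~\leq~ c^d\,S^M_{C^\circ}(D^\circ,\alpha).
\]
\end{restatable}

\subsection{Overview of Techniques}

The outline of the argument is that of~\cite{ArM26a}. One expands $G$ slightly to a body $G_+$, bounds a covering number by the volume or area of $G_+$, and passes to the polar side by the measure duality of Faifman~\cite{Fai24}. One then checks that replacing $G^\circ$ by $G_+^\circ$ changes distances on $K^\circ$ very little. Most of the work in~\cite{ArM26a} lies in the estimates that link coverings to measures, and this is where our proof differs.

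The hardest estimate is a lower bound on the area of $\bd G_+$ near a point $x\in\bd G$. In~\cite{ArM26a}, a nearby point of $\bd G_+$ is first located using the Borsuk--Ulam theorem and an inequality of Busemann. The body $G_+$ is shown to be fat there. Fatness is then converted to area by a relative isoperimetric inequality, which is derived from Klartag's theorem~\cite{Kla23} and transferred through Euclidean, Busemann, Minkowski, and Hilbert measures in turn. We use one observation instead. A small Macbeath region about $x$ lies in $G_+$, and a short translation in a suitable direction moves all of it out of $G_+$. Every point of the region crosses $\bd G_+$ on the way, so the nearby part of $\bd G_+$ casts a shadow at least as large as that of the region. The matching upper bound also follows by comparing shadows, and it needs no Crofton formula.

The remaining simplifications come from measuring distance in the Thompson metric and size by the Funk volume and area. Both are expressed through the single function $1-\inner{x}{y}$. The local comparisons and the convexity of $G_+$ then become immediate, and the change of polar geometry is controlled by the triangle inequality. We need no chains of Macbeath regions, no Hilbert measures, and no lemma for changing the radius of a Hilbert cover.

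\subsection{Organization}

Section~\ref{s:prelim} fixes notation and states the classical results that we use. Section~\ref{s:measures} proves the measure duality, and Section~\ref{s:local} proves the two local estimates. Section~\ref{s:duality} combines them to obtain both parts of Theorem~\ref{thm:main} at once. Theorem~\ref{thm:trans} is derived in Section~\ref{s:trans}.

\section{Preliminaries} \label{s:prelim}

We take $d\geq 2$. (For $d=1$, boundaries have two points, so only Theorem~\ref{thm:main}(i) needs proof, and our argument for it applies unchanged.) A \emph{convex body} $E$ is a compact convex set with interior points. Its support function is $h_E$. When $O\in\interior(E)$, its polar is the convex body $E^\circ:=\{y : \inner{x}{y}\leq 1 \text{ for all } x\in E\}$, and $E^{\circ\circ}=E$. The notation $X\CLEQ Y$ means that $X\leq c^dY$ for an absolute constant $c$, and $X\CEQ Y$ means that $X\CLEQ Y\CLEQ X$.

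\subsection{Volumes and Shadows}

Let $\lambda_k$ be $k$-dimensional Hausdorff measure, and let $\omega_d$ be the volume of the Euclidean unit ball. The \emph{shadow} $E\,|\,a^\perp$ is the orthogonal projection of $E$ along a nonzero vector $a$. Integrals over boundaries of convex bodies are taken with respect to $\lambda_{d-1}$. In them, $n$ or $m$ denotes the outer unit normal, which is unique almost everywhere. For a convex body $E$ and a unit vector $a$, Cauchy's projection formula and the divergence theorem give (see~\cite{Sch14})
\begin{equation} \label{eq:cauchy}
 \shadow{E}{a} ~=~ \frac12\int_{\bd E}|\inner{n}{a}|
 \qquad\text{and}\qquad
 \int_{\bd E}h_E(n) ~=~ d\,\lambda_d(E).
\end{equation}
Now let $a\neq 0$ and $b$ be any vectors. If two points of $E$ differ by $\tau a$, then $|\tau\inner{a}{b}|\leq h_{E-E}(b)$. This bounds the chords of $E$ parallel to $a$, and Fubini's theorem yields
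\begin{equation} \label{eq:chord}
 |\inner{a}{b}|\,\lambda_d(E) ~\leq~ h_{E-E}(b)\,\|a\|\,\shadow{E}{a}.
\end{equation}
We quote three classical inequalities.
\begin{itemize}
\item \emph{Blaschke--Santal\'o}~\cite{San49}: if $E$ is centered, then $\lambda_d(E)\lambda_d(E^\circ)\leq\omega_d^2$.
\item \emph{Bourgain--Milman}~\cite{BoM87}: if $E=-E$, then $\lambda_d(E)\lambda_d(E^\circ)\CGEQ\omega_d^2$.
\item \emph{Rogers--Shephard}~\cite{RoS57}: every convex body $E$ satisfies $\lambda_d(E-E)\leq 4^d\lambda_d(E)$.
\end{itemize}

\subsection{Funk, Hilbert, and Thompson Geometries}

From now on, $K$ is a convex body with $O\in\interior(K)$, and
\[
 t(x,y) ~:=~ 1-\inner{x}{y}.
\]
Thus $x\in\interior(K)$ exactly when $t(x,y)>0$ for all $y\in K^\circ$. Given distinct $x,z\in\interior(K)$, let the ray from $x$ through $z$ leave $K$ at $z'$, and write $z=\theta x+(1-\theta)z'$. The \emph{Funk distance} is $\dist^F_K(x,z):=\ln(1/\theta)$, and it is zero when $x=z$. For $y\in K^\circ$ we have $t(z,y)\geq\theta\,t(x,y)$, with equality when $y$ defines a supporting hyperplane at $z'$. This gives the familiar formula~\cite{PaT14}
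\[
 \dist^F_K(x,z) ~=~ \max_{y\in K^\circ}\big(\ln t(x,y)-\ln t(z,y)\big).
\]
The \emph{Hilbert metric} $\dist^H_K(x,z)$ is the average of the nonnegative numbers $\dist^F_K(x,z)$ and $\dist^F_K(z,x)$. The \emph{Thompson metric}~\cite{Tho63}, denoted $\dist^T_K(x,z)$, is their maximum. Hence
\begin{equation} \label{eq:thompson}
 \dist^T_K(x,z) ~=~ \max_{y\in K^\circ}\big|\ln t(x,y)-\ln t(z,y)\big|
 \qquad\text{and}\qquad
 \dist^H_K \leq \dist^T_K \leq 2\dist^H_K.
\end{equation}
We write $B_K(x,r)$ for the closed \emph{Thompson} ball with center $x$ and radius $r$.

\subsection{Macbeath Regions and Thompson Balls}

To each $x\in\interior(K)$ we attach two convex bodies. The first is the Macbeath region at $x$, moved to the origin, and the second is the polar of $K$ about $x$:
\begin{align*}
 A(x) &~:=~ (K-x)\cap(x-K) ~=~ \{v : |\inner{v}{y}|\leq t(x,y)\text{ for all }y\in K^\circ\},\\
 L(x) &~:=~ (K-x)^\circ ~=~ P_x(K^\circ), \qquad\text{where } P_x(y):=y/t(x,y).
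\end{align*}
The first equality says that $x\pm v\in K$. For the second, $w\in L(x)$ means that $h_K(w)\leq 1+\inner{x}{w}$. This holds exactly when $1+\inner{x}{w}>0$ and the point $P_x^{-1}(w)=w/(1+\inner{x}{w})$ lies in $K^\circ$. Since $A(x)^\circ=\conv(L(x)\cup -L(x))$ and $O\in L(x)$, we have
\begin{equation} \label{eq:AL}
 L(x) ~\subseteq~ A(x)^\circ ~\subseteq~ L(x)-L(x).
\end{equation}

Macbeath regions are known to approximate Hilbert balls~\cite{AbM18,VeW21}. For Thompson balls, all the comparisons we need can be read off from the definitions.

\begin{lemma}[Local comparison] \label{lem:compare}
Let $x\in\interior(K)$ and $r>0$. Then:
\begin{enumerate}
\item[$(i)$] $x+(1-e^{-r})A(x) \subseteq B_K(x,r) \subseteq x+(e^r-1)A(x)$.
\item[$(ii)$] If $z\in B_K(x,r)$, then $A(z)\subseteq e^rA(x)$ and $e^{-r}L(x)\subseteq L(z)\subseteq e^rL(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
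By Eq.~\eqref{eq:thompson}, the point $z=x+v$ lies in $B_K(x,r)$ exactly when, for all $y\in K^\circ$, the ratio
\[
 \frac{t(z,y)}{t(x,y)} ~=~ 1-\frac{\inner{v}{y}}{t(x,y)}
\]
lies in $[e^{-r},e^r]$. Since $1-e^{-r}\leq e^r-1$, the formula for $A(x)$ gives~(i) and the first claim of~(ii). Also, $P_z(y)$ and $P_x(y)$ differ by a scalar factor in $[e^{-r},e^r]$. As $L(x)$ and $L(z)$ are convex and contain $O$, the second claim follows.
\end{proof}

\section{Duality of Holmes--Thompson Measures} \label{s:measures}

Let $Q\subset\interior(K)$ be a convex body. For Borel sets $U\subseteq Q$ and $\Sigma\subseteq\bd Q$, define
\[
 \vol_K(U) := \int_U\lambda_d(L(x))\,dx
 \qquad\text{and}\qquad
 \area_K(\Sigma) := \int_\Sigma\shadow{L(x)}{n}.
\]
Up to normalization, these are the Holmes--Thompson measures~\cite{HoT79} of the Funk geometry of $K$. The next lemma is due to Faifman~\cite{Fai24}. We prove it by the change of variables used in~\cite[Appendix~C]{ArM26a}, writing out the integrands so that their symmetry is visible. (See~\cite{ArM26c} for a further proof of the area identity.)

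\begin{lemma}[Measure duality] \label{lem:dual}
If $O\in\interior(Q)$, then $K^\circ\subset\interior(Q^\circ)$, and
\[
 \vol_K(Q)=\vol_{Q^\circ}(K^\circ) \qquad\text{and}\qquad \area_K(\bd Q)=\area_{Q^\circ}(\bd K^\circ).
\]
\end{lemma}

\begin{proof}
The inclusion holds because $t>0$ on $Q\times K^\circ$. Fix $x\in Q$. The map $P_x$ is a diffeomorphism near $K^\circ$. Writing $t=t(x,y)$, its derivative $J$ at $y$ satisfies
\[
 J=t^{-1}(I+t^{-1}yx^{\top}),\qquad J^{-1}=t\,(I-yx^{\top}),\qquad \det J=t^{-(d+1)}.
\]
Thus $P_x$ multiplies volume elements by $t^{-(d+1)}$. It carries the vector area element $m\,d\lambda_{d-1}$ of $\bd K^\circ$ to the element $(\det J)\,J^{-\top}m\,d\lambda_{d-1}$ of $\bd L(x)$, and
\[
 (\det J)\inner{n}{J^{-\top}m} ~=~ t^{-d}\big(\inner{n}{m}-\inner{x}{n}\inner{y}{m}\big).
\]
Applying Cauchy's formula to $L(x)$ in the case of area, we obtain
\[
 \vol_K(Q)=\int_{Q}\int_{K^\circ}\frac{dy\,dx}{t(x,y)^{d+1}},
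 \qquad
 \area_K(\bd Q)=\frac12\int_{\bd Q}\int_{\bd K^\circ}\frac{|\inner{n}{m}-\inner{x}{n}\inner{y}{m}|}{t(x,y)^d},
\]
where $n$ is the normal of $Q$ at $x$ and $m$ is the normal of $K^\circ$ at $y$. Both integrals are unchanged when $(Q,x,n)$ and $(K^\circ,y,m)$ trade places.
\end{proof}

\section{Local Volume and Area Estimates} \label{s:local}

In this section we show that a small ball contains little of the volume or area of any convex body, and that it contains enough of the volume or area of an expanded one.

\subsection{Upper Bounds}

\begin{lemma}[Local upper bound] \label{lem:upper}
Let $Q\subset\interior(K)$ be a convex body, let $x\in Q$ and $0<r\leq 5$, and set $B:=B_K(x,r)$. Then
\[
 \vol_K(Q\cap B)\CLEQ\omega_d^2\,r^d \qquad\text{and}\qquad \area_K(\bd Q\cap B)\CLEQ\omega_d^2\,r^{d-1}.
\]
\end{lemma}

\begin{proof}
Put $A:=A(x)$ and $s:=e^r-1\leq 30r$. By Lemma~\ref{lem:compare} and Eq.~\eqref{eq:AL}, we have $B\subseteq x+sA$, and $L(z)\subseteq e^5A^\circ$ for all $z\in B$. Therefore
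\[
 \vol_K(Q\cap B) ~\leq~ e^{5d}s^d\,\lambda_d(A)\lambda_d(A^\circ).
\]
Next, $\bd Q\cap B$ is part of the boundary of the convex body $E:=Q\cap(x+sA)$, with the same normals almost everywhere. By Cauchy's formula and Fubini's theorem,
\begin{align*}
 e^{-5(d-1)}\area_K(\bd Q\cap B)
 &~\leq~ \int_{\bd E}\shadow{A^\circ}{n} ~=~ \int_{\bd A^\circ}\shadow{E}{m}\\
 &~\leq~ s^{d-1}\int_{\bd A^\circ}\shadow{A}{m} ~=~ \frac{s^{d-1}}{2}\int_{\bd A^\circ}\int_{\bd A}|\inner{n}{m}|.
\end{align*}
Since $\pm n/h_A(n)\in A^\circ$, we have $|\inner{n}{m}|\leq h_A(n)h_{A^\circ}(m)$. By Eq.~\eqref{eq:cauchy}, the double integral is thus at most $d^2\lambda_d(A)\lambda_d(A^\circ)$. Both bounds now follow from the Blaschke--Santal\'o inequality.
\end{proof}

\subsection{Expansion Properties}

Given a convex body $G\subset\interior(K)$ and $0<\alpha\leq 1$, define the \emph{expansion} of $G$ by
\begin{equation} \label{eq:expand}
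 G_+ ~:=~ \bigcup_{g\in G}B_K(g,\eps), \qquad\text{where } \eps:=\alpha/24.
\end{equation}
This set is the projection, to the second factor, of the set of pairs $(g,z)\in G\times\RE^d$ satisfying
\[
 e^{-\eps}t(g,y) ~\leq~ t(z,y) ~\leq~ e^{\eps}t(g,y) \qquad\text{for all } y\in K^\circ.
\]
These constraints are affine in $(g,z)$ and force $z\in\interior(K)$. Hence $G_+$ is a convex body, and $G\subseteq G_+\subset\interior(K)$. The following lemma is the heart of the proof.

\begin{lemma}[Local lower bound] \label{lem:lower}
Let $x\in G$, and set $B:=B_K(x,\alpha/2)$. Then:
\begin{enumerate}
\item[$(i)$] $\vol_K(G_+\cap B)\CGEQ\omega_d^2\,\alpha^d$.
\item[$(ii)$] If $x\in\bd G$, then $\area_K(\bd G_+\cap B)\CGEQ\omega_d^2\,\alpha^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A:=A(x)$, $L:=L(x)$, and $M:=x+\frac{\eps}{2}A$. The radius of $B$ is $12\eps\leq\frac12$. For $0<r\leq\frac12$ we have $1-e^{-r}\geq r/2$ and $e^r\leq 1+2r\leq 2$. Lemma~\ref{lem:compare} therefore gives $M\subseteq B_K(x,\eps)\subseteq G_+\cap B$ and $x+6\eps A\subseteq B$, as well as
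\[
 A(z)\subseteq 2A \quad\text{and}\quad L(z)\supseteq\tfrac12L \qquad\text{for all } z\in B.
\]
By Eq.~\eqref{eq:AL} and the Rogers--Shephard and Bourgain--Milman inequalities,
\begin{equation} \label{eq:product}
 \lambda_d(L)\lambda_d(M) ~\geq~ (\eps/8)^d\,\lambda_d(A^\circ)\lambda_d(A) ~\CGEQ~ \omega_d^2\,\alpha^d.
\end{equation}
Since $\vol_K(M)\geq 2^{-d}\lambda_d(L)\lambda_d(M)$, this proves~(i).

For~(ii), let $u$ be an outer normal vector of $G$ at $x$, scaled so that $h_A(u)=1$. Choose $v\in A$ with $\inner{u}{v}=1$. Take any $p\in M$ and set $q:=p+5\eps v$. The segment $\overline{pq}$ lies in $x+6\eps A\subseteq B$, and $\inner{u}{q-x}\geq\frac92\eps$. We claim that $q\notin G_+$. Otherwise some $g\in G$ lies in $B_K(q,\eps)$. Lemma~\ref{lem:compare}(i) then gives $q-g\in 2\eps A(q)\subseteq 4\eps A$, which leads to the contradiction
\[
 \inner{u}{q-x} ~=~ \inner{u}{q-g}+\inner{u}{g-x} ~\leq~ 4\eps.
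\]
Since $p\in G_+$, the segment $\overline{pq}$ meets $\Sigma:=\bd G_+\cap B$. As $p$ was arbitrary, the shadow of $\Sigma$ along $v$ contains the shadow of $M$. Projection along $v$ scales area on $\Sigma$ by $|\inner{n}{v}|/\|v\|$, so
\[
 \int_\Sigma|\inner{n}{v}| ~\geq~ \|v\|\,\shadow{M}{v} ~\geq~ \frac{\lambda_d(M)}{\eps}.
\]
The last step is Eq.~\eqref{eq:chord} with $(a,b)=(v,u)$ and $h_{M-M}(u)=\eps$. Because $\pm v\in K-x$, we also have $h_{L-L}(v)\leq 2$. So Eq.~\eqref{eq:chord} with $(a,b)=(n,v)$ gives $\shadow{L}{n}\geq\frac12|\inner{n}{v}|\lambda_d(L)$. Consequently,
\[
 \area_K(\Sigma) ~\geq~ 2^{-(d-1)}\int_\Sigma\shadow{L}{n} ~\geq~ \frac{\lambda_d(L)\lambda_d(M)}{2^d\,\eps},
\]
and~(ii) follows from Eq.~\eqref{eq:product}.
\end{proof}

\section{Duality for Volumetric and Boundary Coverings} \label{s:duality}

We can now prove the main theorem, which we recall for convenience.

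\thmMain*

\begin{proof}
Let $G_+$ and $\eps$ be as in Eq.~\eqref{eq:expand}. We treat the two parts together by setting
\[
 (U,\,U_+,\,V,\,\mu,\,k) ~:=~
 \begin{cases}
  (G,\ G_+,\ K^\circ,\ \vol,\ d) & \text{for part (i)},\\
  (\bd G,\ \bd G_+,\ \bd K^\circ,\ \area,\ d-1) & \text{for part (ii)}.
 \end{cases}
\]
Choose a maximal set $X\subseteq U$ whose pairwise Hilbert distances in $K$ exceed $\alpha$. It is finite by compactness, and $N^H_K(U,\alpha)\leq|X|$ by maximality. Since $\dist^T_K\geq\dist^H_K$, the balls $B_K(x,\alpha/2)$ for $x\in X$ are pairwise disjoint. Summing Lemma~\ref{lem:lower} over these balls and applying Lemma~\ref{lem:dual} to $Q=G_+$, we obtain
\begin{equation} \label{eq:pack}
 N^H_K(U,\alpha)\cdot\omega_d^2\,\alpha^k ~\CLEQ~ \mu_K(U_+) ~=~ \mu_{G_+^\circ}(V).
\end{equation}

On the polar side, take a cover of $V$ by $N:=N^H_{G^\circ}(V,\alpha)$ Hilbert balls of radius $\alpha$ in the geometry of $G^\circ$. Let $V_j$ be the part of $V$ in the $j$th ball, and pick $y_j\in V_j$. Every $y\in V_j$ satisfies $\dist^T_{G^\circ}(y,y_j)\leq 2\dist^H_{G^\circ}(y,y_j)\leq 4\alpha$. Given $z\in G_+$, choose $g\in G$ with $\dist^T_K(z,g)\leq\eps$. By Eq.~\eqref{eq:thompson}, applied to both $K$ and $G^\circ$,
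\[
 \left|\ln\frac{t(z,y)}{t(z,y_j)}\right|
 ~\leq~ \left|\ln\frac{t(z,y)}{t(g,y)}\right|+\left|\ln\frac{t(g,y)}{t(g,y_j)}\right|+\left|\ln\frac{t(g,y_j)}{t(z,y_j)}\right|
 ~\leq~ \eps+4\alpha+\eps ~\leq~ 5\alpha.
\]
The maximum of the left side over $z\in G_+$ is $\dist^T_{G_+^\circ}(y,y_j)$. Hence $V_j\subseteq B_{G_+^\circ}(y_j,5\alpha)$. Applying Lemma~\ref{lem:upper} with ambient body $G_+^\circ$, with $Q=K^\circ$, and with $r=5\alpha$ yields
\begin{equation} \label{eq:cover}
 \mu_{G_+^\circ}(V) ~\leq~ \sum_{j=1}^N\mu_{G_+^\circ}(V_j) ~\CLEQ~ N\cdot\omega_d^2\,\alpha^k.
\end{equation}
Together, Eqs.~\eqref{eq:pack} and~\eqref{eq:cover} give $N^H_K(U,\alpha)\CLEQ N^H_{G^\circ}(V,\alpha)$, which is the upper bound in each part. The pair $(K^\circ,G^\circ)$ satisfies the same hypotheses as $(G,K)$, and its upper bounds are the required lower bounds.
\end{proof}

\section{Duality for Coverings by Translates} \label{s:trans}

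A Hilbert geometry looks like a normed space at small scales, a fact already noted in connection with polarity in~\cite{Fai24,ArM26b}. We use it to derive the second theorem from the first. For a convex body $E$ with $O\in\interior(E)$, let $E_\cap:=E\cap(-E)$. This is the unit ball of the norm $\|v\|_{E_\cap}=\max_{y\in E^\circ}|\inner{v}{y}|$. We need one more published result: Milman and Pajor~\cite{MiP00} showed that $\lambda_d(E_\cap)\geq 2^{-d}\lambda_d(E)$ when $E$ is centered.

\thmTrans*

\begin{proof}
We begin with the usual reduction to norms. For $0<r\leq r'$, a maximal $r$-separated subset of $r'E$ in the norm $\|\cdot\|_{E_\cap}$ yields disjoint translates of $\frac r2E_\cap$ inside $\frac32r'E$. So every bounded set $U$ satisfies
\[
 N^M_{E_\cap}(U,r) ~\leq~ \left(\frac{3r'}{r}\right)^{d}\frac{\lambda_d(E)}{\lambda_d(E_\cap)}\,N^M_E(U,r').
\]
The volume ratio is $\CLEQ 1$ for $E=D$, by the Milman--Pajor bound. The same holds for $E=C^\circ$, since $(C^\circ)_\cap\supseteq(C-C)^\circ$ and the three inequalities of Section~\ref{s:prelim} give
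\[
 \lambda_d\big((C-C)^\circ\big) ~\CGEQ~ \frac{\omega_d^2}{\lambda_d(C-C)} ~\CGEQ~ \frac{\omega_d^2}{\lambda_d(C)} ~\geq~ \lambda_d(C^\circ).
\]
For either choice of $E$, we apply the covering bound to both $E$ and $E_\cap$, and use $E_\cap\subseteq E$, to get
\begin{equation} \label{eq:core}
 N^M_{E_\cap}(U,\alpha/4) ~\CLEQ~ N^M_E(U,\alpha) ~\CLEQ~ N^M_{E_\cap}(U,8\alpha).
\end{equation}

Now choose $s>0$ so small that $s\alpha\leq 1$ and $s|\inner{x}{y}|\leq\frac12$ on $C\times D^\circ$. Then $sC\subset\interior(D)$. On $[-\frac12,\frac12]$, the derivative of $\ln(1-\xi)$ has absolute value between $\frac12$ and $2$. By Eq.~\eqref{eq:thompson},
\[
 \tfrac s4\,\|x-x'\|_{D_\cap} ~\leq~ \dist^H_D(sx,sx') ~\leq~ 2s\,\|x-x'\|_{D_\cap} \qquad\text{for } x,x'\in C.
\]
Recentering each ball of a cover at a point of the covered set at most doubles its radius, so
\[
 N^M_{D_\cap}(\bd C,8\alpha) ~\leq~ S^H_D(sC,s\alpha) ~\leq~ N^M_{D_\cap}(\bd C,\alpha/4).
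\]
By Eq.~\eqref{eq:core}, it follows that $S^H_D(sC,s\alpha)\CEQ S^M_D(C,\alpha)$. For $y,y'\in D^\circ$, the same bounds relate $\dist^H_{(sC)^\circ}(y,y')$ to $s\|y-y'\|_{(C^\circ)_\cap}$, and hence $S^H_{(sC)^\circ}(D^\circ,s\alpha)\CEQ S^M_{C^\circ}(D^\circ,\alpha)$. Theorem~\ref{thm:main}(ii), with $G=sC$, $K=D$, and radius $s\alpha$, completes the proof.
\end{proof}

\section{Concluding Remarks}

We have obtained both parts of the Hilbert covering duality from one symmetric integral and two local estimates. The only deep ingredient left is the Bourgain--Milman inequality, and any proof must use or reprove it. Indeed, for centrally symmetric $C$ and $D$, the argument of Section~\ref{s:trans} needs no volume-product bounds, and it turns Theorem~\ref{thm:main}(i) into $N^M_D(C,\alpha)\CEQ N^M_{C^\circ}(D^\circ,\alpha)$. Taking $D$ to be the Euclidean ball and letting $\alpha\to0$ gives $\lambda_d(C)\lambda_d(C^\circ)\CEQ\omega_d^2$.

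Arya and Mount~\cite{ArM26a} asked whether Theorem~\ref{thm:main} holds for all $\alpha>0$ with a single constant. Our argument does not settle this, because the comparisons in Lemma~\ref{lem:compare} deteriorate exponentially with the radius.

\end{document}
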